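\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\acleq}{\textnormal{acl}^{\textnormal{eq}}}
\newcommand{\tp}{\textnormal{tp}}
\newcommand{\stp}{\textnormal{stp}}
\newcommand{\U}{\textnormal{U}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\Stab}{\textnormal{Stab}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\title{A short proof of Loesch's theorem on internal cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loesch proved that, under transfer of internality on quotients, almost
internality passes from the coset of an element with coset-free type to the
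generic cosets. We prove this with a single stabilizer argument, which needs
no rank and is valid in every stable theory. We also shorten the deduction
that his infinitely many additive covers of the complex numbers lack the
canonical base property.
\end{abstract}

\maketitle

\section{Introduction}

In a one-based theory, the canonical base of a stationary type is algebraic
over each realization, and by a theorem of Hrushovski and Pillay \cite{HP87}
connected definable groups are abelian. The canonical base property (CBP)
asks only that the canonical base be almost internal, over a realization, to
the types of rank one. Kowalski and Pillay \cite{KP06} found the corresponding
statement for groups: a connected definable group is almost internal modulo
its center. The first theory of finite rank without the CBP is due to
Hrushovski, Palac\'in and Pillay \cite{HPP13}.

Chatzidakis \cite{zC12} proved that, under the CBP, a tuple which is almost
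internal over each of two algebraically closed sets is almost internal over
their intersection. Loesch \cite{mL20,mL21} studied this property in its own
right, as \emph{transfer of internality on quotients}. His main theorem
\cite[Theorem 2.10]{mL21} concerns type-definable groups $H\leq G$ in a theory
of finite rank with this property: if the coset $aH$ is almost internal and
$\stp(a)$ is \emph{coset-free}, then $gH$ is almost internal for $g$ generic
over $a$. By the same method he obtained infinitely many uncountably
categorical covers $\mathcal M_n$ of the complex field without the CBP. Other
counterexamples were later given by Blossier and Jimenez \cite{BJ22} and by
Loesch and Palac\'in \cite{LP23}.

The difficulty of the theorem lies in the equality
\[
\acleq(g)\cap\acleq(ga^{-1})=\acleq(\emptyset).
\]
The proof in \cite[Lemmas 2.8 and 2.9]{mL21}, the only one known to us, has
three steps. First, a product of $\U(G)$ independent realizations of a
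coset-free type is generic. This uses a stabilizing chain of Lascar ranks and
the non-abelian form \cite{BMPW16} of Ziegler's theorem \cite{mZ06} on pairwise
independent triples. Second, the quotient of two independent realizations is
again coset-free. Third, the intersection is carried along a zigzag of
translates of $g$ until it reaches an element independent from $g$.

In this note all three steps are replaced by one observation. Given $e$ in the
intersection, we translate the type of the \emph{pair} $(ga^{-1},e)$, leaving
the second coordinate fixed. The translations which take it to the type of
$(g,e)$ form a coset over $\acleq(\emptyset)$ containing $a$, so the
definition of coset-freeness applies at once. Section \ref{S:Pairs} contains
the complete proof of the theorem, from definability of types and the basic
properties of generics. Sections \ref{S:Covers} and \ref{S:Additive} give
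shorter proofs of the application to the covers $\mathcal M_n$. We do not
revisit the results of \cite{mL21} on finite imaginaries.

\section{Pairs, stabilizers and cosets}\label{S:Pairs}

Let $T$ be a complete stable theory, with no assumption on ranks, and let
$\Sigma$ be an $\emptyset$-invariant family of types. We work with imaginaries
in a monster model, and refer to \cite{aP96} for the background.

The type $\stp(b/A)$ is \emph{almost $\Sigma$-internal} if there is a set
$B\supseteq A$, independent from $b$ over $A$, such that $b$ is algebraic over
$B$ and realizations of types in $\Sigma$ based over $B$. Infinite tuples are
treated one coordinate at a time. As usual, the notion is preserved under
concatenation of tuples and under non-forking restrictions, and it passes from
$\stp(c/A)$ to $\stp(b/B)$ if $A\subseteq B$ and $b\in\acleq(B,c)$.

\begin{definition}[{\cite[Definition 2.1]{mL21}}]
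We say that $T$ \emph{transfers $\Sigma$-internality on quotients} if, for all
imaginaries $b$ and sets $A_1,A_2$, almost $\Sigma$-internality of
$\stp(b/A_1)$ and $\stp(b/A_2)$ implies that of
$\stp(b/\acleq(A_1)\cap\acleq(A_2))$.
\end{definition}

The link with the CBP is the following result, which plays no part in the
proof of the theorem.

\begin{fact}[{\cite[Proposition 2.2 and Lemma 2.3]{zC12}}]\label{F:Ch}
If $T$ has finite Lascar rank and the CBP, and $\Sigma$ consists of types of
rank one, then $T$ transfers $\Sigma$-internality on quotients.
\end{fact}

Let $G$ be a group type-definable over $\emptyset$. If $x$ is generic in $G$
over an element $y$ of $G$, then so are $xy$ and $yx$; in particular they are
independent from $y$. A type-definable coset $X$ has a canonical parameter
$\code{X}$, a possibly infinite tuple of imaginaries.

\begin{definition}[{\cite[Definition 2.6]{mL21}}]
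For $a$ in $G$, the type $\stp(a)$ is \emph{coset-free} if $G^0$ is the only
connected type-definable subgroup $K\leq G^0$ for which $aK$ is type-definable
over $\acleq(\emptyset)$.
\end{definition}

\begin{remark}\label{R:Connected}
If $\stp(a)$ is coset-free, then every coset $aK$ which is type-definable over
$\acleq(\emptyset)$ contains $aG^0$, whether or not $K$ is connected. Indeed,
$aK$ splits into boundedly many cosets of $K^0$, so $\code{aK^0}$ has boundedly
many conjugates and lies in $\acleq(\emptyset)$. Thus $K^0=G^0$.
\end{remark}

Sets of translations from one type to another, such as $X$ below, are a
standard tool; Ziegler \cite{mZ06} denotes them by $\textnormal{Hom}(p,q)$.
The point here is to use them for types of pairs.

\begin{lemma}\label{L:Intersection}
If $\stp(a)$ is coset-free and $g$ is generic over $a$, then
\[
\acleq(g)\cap\acleq(ga^{-1})=\acleq(\emptyset).
\]
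\end{lemma}

\begin{proof}
Put $h=ga^{-1}$ and take $e$ in $\acleq(g)\cap\acleq(h)$. Let $p$ and $q$ be
the global non-forking extensions of $\stp(h,e)$ and $\stp(g,e)$. The group
$G$ acts on pairs by $(y,z)\cdot x=(yx,z)$, and hence on their global types.
The set
\[
X=\{x\in G \mid p\cdot x=q\}
\]
is type-definable over $\acleq(\emptyset)$, by the formulas
$\forall w\,\big(\textnormal{d}_p yz\,\varphi(yx,z,w)\leftrightarrow
\textnormal{d}_q yz\,\varphi(y,z,w)\big)$.

Each of $h$ and $g$ is independent from $a$, hence so is each of $(h,e)$ and
$(g,e)$. Therefore $(g,e)=(h,e)\cdot a$ realizes the restrictions of both
$p\cdot a$ and $q$ to $\acleq(a)$. Both types are definable over $\acleq(a)$,
so they are equal by stationarity. Thus $X=a\,\Stab(q)$, and $X$ contains
$aG^0$ by Remark \ref{R:Connected}.

We may therefore choose $x$ in $X$ which is generic in $G$ over $h$. As $(h,e)$
is independent from $x$, the pair $(hx,e)$ has the same type as $(g,e)$, so
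$e\in\acleq(hx)$. But $e\in\acleq(h)$ and $hx$ is independent from $h$. Hence
$e\in\acleq(\emptyset)$.
\end{proof}

Loesch's theorem is the case of the next statement in which the ranks are
finite and $g$ is generic over $a$. The passage from the lemma to generic $g$
is his.

\begin{theorem}\label{T:Main}
Assume that $T$ transfers $\Sigma$-internality on quotients. Let $H\leq G$ be
type-definable over arbitrary parameters, and let $a\in G$ be such that
$\stp(a)$ is coset-free and $\stp(\code{aH})$ is almost $\Sigma$-internal. Then
$\stp(\code{gH})$ is almost $\Sigma$-internal for every $g$ in $G$.
\end{theorem}

\begin{proof}
The coset $aH$ determines $H$, and $gH=(ga^{-1})aH$. So $\code{gH}$ is
definable over $g,\code{aH}$ as well as over $ga^{-1},\code{aH}$. Its type is
therefore almost $\Sigma$-internal over $g$ and over $ga^{-1}$, and by transfer
over $\acleq(g)\cap\acleq(ga^{-1})$. If $g$ is generic over $a$, then Lemma
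\ref{L:Intersection} finishes the proof.

For arbitrary $g$, take $b$ generic over $a,g$. We now know that
$\stp(\code{bH})$ is almost $\Sigma$-internal, so we can repeat the argument
with $b$ in place of $a$. This time the intersection is $\acleq(\emptyset)$
because $gb^{-1}$ is independent from $g$.
\end{proof}

\begin{remark}
The first step of the original proof is not implicit in ours, since it fails
in infinite rank. In a differentially closed field of characteristic zero, the
proper definable additive subgroups are finite-dimensional over the constants.
A type of rank one orthogonal to the constants is thus coset-free, but finite
sums of its realizations have finite rank and are never generic.
\end{remark}

\section{An obstruction for covers}\label{S:Covers}

We next derive Loesch's criterion for the failure of transfer in a cover.

\begin{definition}[{\cite[Definition 3.1]{mL21}}]
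Let $P$ be a stable group of finite Lascar rank, possibly with extra structure.
A \emph{cover} of $P$ is a structure with sorts $P$ and $S$ which induces no
new structure on $P$ and includes a group law on $S$, a surjective
homomorphism $\pi:S\to P$, and an action $\star$ of $P$ on $S$ which is regular
on each fiber of $\pi$. It is \emph{non-degenerate} if $S$ is not almost
$P$-internal.
\end{definition}

Each fiber is in definable bijection with $P$. Hence covers are stable, and
$\stp(s/\pi(s))$ is $P$-internal for every tuple $s$ from $S$.

The following is \cite[Proposition 3.3]{mL21}. As $\star$ need not be
compatible with the group law, the proof there builds a substitute for a coset
from a local stabilizer for $\star$. This can be avoided, because the
realizations of $\tp(a/P)$ already form a coset in $S^n$.

\begin{proposition}\label{P:Cover}
In a non-degenerate cover, let $a=(a_1,\ldots,a_n)\in S^n$ be such that
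$\stp(\pi(a))$ is coset-free in $P^n$ and $a_n$ is algebraic over
$a_1,\ldots,a_{n-1},P$. Then the cover does not transfer $P$-internality on
quotients.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of $\pi:S^n\to P^n$. Its elements have the form
$\gamma\star 1$ with $\gamma\in P^n$, so they are definable over $P$. Hence $N$
acts by right translation on the types over $P$ of elements of $S^n$. Let
$H\leq N$ be the stabilizer of $\tp(a/P)$. All realizations of this type lie in
$aN$, so they form the coset $aH$. By stability, $\tp(a/P)$ is definable over a
small set $B\subseteq P$, and is then implied by $\tp(a/B)$. So $aH$ and $H$
are type-definable over $B$.

Suppose that transfer holds, and let $g$ be generic in $S^n$ over $a$. As
before, $\code{gH}$ is definable over $g,B$ and over $ga^{-1},B$. Its type is
thus $P$-internal over $\pi(g)$ and over $\pi(g)\pi(a)^{-1}$. By transfer and
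Lemma \ref{L:Intersection}, applied in $P^n$, the type $\stp(\code{gH})$ is
almost $P$-internal.

The assumption on $a_n$ says that only finitely many elements of $H$ have the
form $(1,\ldots,1,s)$. Hence $g_n$ is algebraic over
$g_1,\ldots,g_{n-1},\code{gH}$. Since the coordinates of $g$ are independent,
$\stp(g_n)$ is almost $P$-internal. This applies to every generic type of $S$,
and every element of $S$ is a product of two generics, contradicting
non-degeneracy.
\end{proof}

\section{Additive covers failing the CBP}\label{S:Additive}

We finish with the examples of \cite[Definition 4.3]{mL21}.

\begin{definition}
For $n\geq 1$, the cover $\mathcal M_n$ consists of the field $P=\mathbb C$ and
the group $S=(\mathbb C^2,+)$, with $\pi(\alpha,u)=\alpha$ and
$\beta\star(\alpha,u)=(\alpha,u+\beta)$, together with the relation
\[
R_n=\Big\{\big((\alpha,u_1),(\alpha^2,u_2),\ldots,(\alpha^{n+1},u_{n+1})\big)
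\ \Big|\ \sum_{i=1}^{n+1}\binom{n+1}{i}(-\alpha)^{n+1-i}u_i=0\Big\}.
\]
\end{definition}

\begin{remark}
Being interpreted in $\mathbb C$ without parameters, $\mathcal M_n$ is
saturated and $\omega$-stable, and $P$ is a pure field. An infinite definable
subset of $S$ has cofinite projection or is cofinite in some fiber, and a
proper elementary extension of a model must enlarge $P$. So there are no
Vaughtian pairs, and $\mathcal M_n$ is uncountably categorical.
\end{remark}

The automorphisms of $\mathcal M_n$ fixing $P$ pointwise are the maps
$(\alpha,u)\mapsto(\alpha,u+F(\alpha))$, where $F:\mathbb C\to\mathbb C$ is
additive and
\begin{equation}\label{E:Dn}
\sum_{i=1}^{n+1}\binom{n+1}{i}(-\alpha)^{n+1-i}F(\alpha^i)=0
\quad\text{for all }\alpha\in\mathbb C.
\end{equation}
Write $D_n$ for the set of these $F$. The next statement
\cite[Proposition 4.4]{mL21} shows that the groups $\Aut(\mathcal M_n/P)$, and
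so the covers, are pairwise distinct. It belongs to the theory of higher order
derivations, see \cite{KL18}. Grothendieck's description of differential
operators by commutators \cite[\S16.8]{aG67} removes most of the computation.

\begin{proposition}\label{P:Dn}
Let $n\geq 1$. Then $D_n\subseteq D_{n+1}$, and the iterates of a non-zero
derivation $D$ of $\mathbb C$ satisfy $D^n\in D_n$ and $D^{n+1}\notin D_n$.
\end{proposition}

\begin{proof}
For additive $F$, put $(\delta_\alpha F)(x)=F(\alpha x)-\alpha F(x)$. The
operators $\delta_\alpha$ are $\mathbb C$-linear, commute with each other,
depend additively on $\alpha$, and satisfy
$\delta_\alpha^2=\delta_{\alpha^2}-2\alpha\delta_\alpha$. The case $\alpha=1$
of \eqref{E:Dn} reads $F(1)=0$, so the binomial theorem gives
\[
F\in D_n\iff F(1)=0\ \text{ and }\ (\delta_\alpha^{n+1}F)(1)=0
\text{ for all }\alpha.
\]
For $F$ in $D_n$, replace $\alpha$ by $\alpha+k\alpha^2$ with $k\in\mathbb Z$.
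The resulting polynomial in $k$ vanishes, and its linear coefficient gives
$(\delta_\alpha^n\delta_{\alpha^2}F)(1)=0$. Since
$\delta_\alpha^{n+2}=\delta_\alpha^n\delta_{\alpha^2}
-2\alpha\delta_\alpha^{n+1}$, we get $F\in D_{n+1}$.

By Leibniz's rule,
$\delta_\alpha D^m=\sum_{j=1}^m\binom mj D^j(\alpha)D^{m-j}$. Induction on $m$
yields $\delta_\alpha^mD^m=m!\,D(\alpha)^m\,\textnormal{id}$ and
$\delta_\alpha^{m+1}D^m=0$, which proves the other two assertions.
\end{proof}

We can now recover \cite[Proposition 4.5]{mL21}. The argument for
non-degeneracy is that of \cite[Corollary 3.3]{HPP13}, and the choice of the
tuple $a$ is Loesch's.

\begin{proposition}\label{P:Mn}
None of the covers $\mathcal M_n$ transfers $P$-internality on quotients, and
none has the CBP.
\end{proposition}

\begin{proof}
Choose $a=(a_1,\ldots,a_{n+1})$ in $R_n$ with $\alpha=\pi(a_1)$ transcendental.
If $\stp(a_1)$ were almost $P$-internal, then $a_1$ would be algebraic over
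$B,P$ for some finite $B\subseteq S$ independent from $a_1$. But $\alpha$ is
then transcendental over $\mathbb Q(\pi(B))$, so a derivation vanishing on
$\pi(B)$ can take any value at $\alpha$. Derivations lie in $D_n$ by
Proposition \ref{P:Dn}, so $a_1$ has infinitely many conjugates over $B,P$, a
contradiction. Thus $\mathcal M_n$ is non-degenerate.

A coset of a proper type-definable subgroup of $P^{n+1}$ lies in an affine
hyperplane, so it contains $(\beta,\beta^2,\ldots,\beta^{n+1})$ for only
finitely many $\beta$. As $\alpha$ is not algebraic, $\stp(\pi(a))$ is
coset-free. Moreover, $R_n$ defines $a_{n+1}$ over $a_1,\ldots,a_n$. So
transfer fails by Proposition \ref{P:Cover}, and the CBP fails by Fact
\ref{F:Ch}.
\end{proof}

\begin{remark}
As Loesch points out, Fact \ref{F:Ch} can be avoided in the last step by the
group version of the CBP (see \cite[Fact 1.3]{HPP13}). Here are the details.
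Let $p$ be the global non-forking extension of $\stp(a)$, and let
$t\in S^{n+1}$ stabilize $p$. Taking $a$ independent from $t$, we have
$a+t\in R_n$. The equation $(\alpha+\pi(t_1))^2=\alpha^2+\pi(t_2)$ forces
$\pi(t_1)=0$, and hence $\pi(t)=0$. So $t_i=v_i\star 0$, with $v_i\in P$
definable over $t$, and $\sum_i\binom{n+1}{i}(-\alpha)^{n+1-i}v_i=0$. Since
$\alpha$ is transcendental over the $v_i$, we get $t=0$.

Now let $g$ be generic in $S^{n+1}$ over $a$. As $\Stab(p)$ is trivial, $g$ is
algebraic over the canonical base of $g+p$, the non-forking extension of
$\stp(g+a/g)$. Every type of rank one is almost $P$-internal, by uncountable
categoricity, so the CBP would make $\stp(g/g+a)$ almost $P$-internal. The same
would hold for $\stp(a/g+a)$, and for $\stp(a)$ because $a$ is independent from
$g+a$. This was excluded in the proof above.
\end{remark}

\end{document}
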